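\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Question}{Question}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dbar}{\bar{\mathrm d}}
\newcommand{\eqd}{\stackrel{\rm d}{=}}

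\begin{document}
\title{On the Co--spectral Classification and the Entropy\\ of Max--Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Stoev classified max--stable processes by cones of co--spectral functions, and split every stationary process into three parts. We refine this to a unique six--part decomposition along the ergodic hierarchy, and determine how much of the hierarchy co--spectral functions can detect. A class is described by a Borel cone if and only if it is Borel, closed under mixtures and inherited by the members of mixtures. We show that the Kolmogorov property is closed under mixtures but not inherited, that zero entropy is inherited but not closed under mixtures, and that the Bernoulli property is neither. A mixture of rigid processes can be Bernoulli, with tail correlations below any non--integrable monotone rate, and this is sharp. Pairs of co--spectral functions do separate rigid processes from Kolmogorov ones. However, no almost sure conditions on finite tuples of co--spectral functions separate zero entropy from the Bernoulli property, or rigidity from mixing.
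\end{abstract}

\section{Introduction}

A max--stable process $X=\{X_t\}_{t\in T}$ is described by its spectral functions $f_t(s)$ (de Haan \cite{dH}), and stationarity corresponds to a non--singular flow acting on the variable $s$ (de Haan and Pickands \cite{dHP}). Wang and Stoev \cite{WS} based a general method of classification on the \emph{co--spectral functions} $t\mapsto f_t(s)$. Their Theorem 5.2 states that sorting these functions into disjoint cones splits $X$ into independent parts, whose laws do not depend on the representation. For stationary processes they obtained
\begin{equation}\label{e:three}
X\eqd X^{\rm pos}\vee X^{C,\rm null}\vee X^{D},
\end{equation}
in parallel with the sum--stable theory of Rosi\'nski \cite{Ros} and Samorodnitsky \cite{Sam}; see also Kabluchko \cite{Kab}. The dissipative part $X^D$ is a mixed moving maxima process, and $X$ is ergodic exactly when $X^{\rm pos}=0$. All finer ergodic distinctions lie inside the middle term. Dombry and Kabluchko \cite{DK} found simple Borel cones for \eqref{e:three}. They also split off a mixing part, by an argument that is not pathwise, and asked whether cones could do this as well.

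Our aim is to carry \eqref{e:three} through the rest of the ergodic hierarchy and to find the exact reach of the co--spectral method in it. The main difficulties concern entropy.

In Section \ref{s:class} we split $X^{C,\rm null}$ uniquely into four parts, which are ergodic, mixing, Kolmogorov and Bernoulli. Each of them can be non--trivial. We then give a converse to the theorem of Wang and Stoev. A Borel class of processes is described by a Borel cone if and only if it is \emph{convex} (closed under mixtures of spectral measures) and \emph{hereditary} (inherited by almost every member of a mixture). We also introduce the wider notion of a \emph{jointly co--spectral} class, in which conditions may be put on all finite tuples of co--spectral functions. We prove every entry of the following table; the first and fifth rows come from \cite{WS,DK}.
\begin{equation}\label{e:table}
\begin{tabular}{l|ccc}
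 & convex & hereditary & jointly co--spectral\\ \hline
ergodic & yes & yes & yes\\
mixing & yes & no & no\\
Kolmogorov & yes & no & no\\
Bernoulli & no & no & no\\
mixed moving maxima & yes & yes & yes\\ \hline
zero entropy & no & yes & no\\
rigid & no & yes & no
\end{tabular}
\end{equation}

Section \ref{s:ent} contains the positive results on entropy. Besides two entries of the table, it gives an explicit test on \emph{pairs} of co--spectral functions. Every rigid process passes the test, and a process that passes it has zero entropy. For a Kolmogorov process almost every pair fails.

In Section \ref{s:ex} one construction yields all the negative entries. There is a Bernoulli process whose indecomposable members are all rigid, so no test on \emph{one} co--spectral function can replace the pair test. Its tail correlations can be kept below a given monotone rate if and only if that rate is not integrable. There is also a non--Bernoulli process whose indecomposable members are all Bernoulli. Finally, tuples of arbitrary length cannot tell Bernoulli processes from those of zero entropy, or mixing processes from rigid ones. Thus the question of \cite{DK} has a negative answer even for tuples. The proofs of auxiliary results are in the Appendix.

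Several ideas come from earlier work. Roy \cite{Roy07} decomposed infinitely divisible processes into non--ergodic, weakly mixing, mixing and dissipative parts. Indecomposable processes were studied by Wang, Stoev and Roy \cite{WSR}, and Proposition \ref{p:psi} is a version of the classical ergodic decomposition (see \cite{GS}). Lemma \ref{l:pinsker} is a version, for a non--ergodic base, of Roy's theorem on Pinsker factors of Poisson suspensions \cite{Roy10}. The closest predecessor of Theorem \ref{t:rigid} is the example of Janvresse and de la Rue \cite{JR}, with zero Krengel entropy and positive Poisson entropy. From it we take the device of hiding the links between Poisson particles by widely spread gaps. Their particles are linked in pairs. Rigidity requires long arithmetic progressions, which we handle by a different argument. The recursion in Theorem \ref{t:nonB} is modelled on Kalikow's \cite{Kal}.

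\section{Preliminaries}\label{s:pre}

Let $T=\Z$ or $\R$, with counting or Lebesgue measure $dt$. The map $X\mapsto X^\alpha$ reduces $\alpha$--Fr\'echet processes to $\alpha=1$. So a \emph{process} will be a measurable stationary process with
\[
-\log\PP(X_{t_1}\le x_1,\dots,X_{t_n}\le x_n)=\int_S\max_i\frac{f_{t_i}(s)}{x_i}\,\mu(ds).
\]
Here $(S,\mu)$ is a standard Lebesgue space, and $\{f_t\}\subset L^1_+(S,\mu)$ is jointly measurable with full support. Such a process is continuous in probability.

Put $\|y\|=c\int_T|y(t)|e^{-|t|}dt$, with $c$ chosen so that $\|1\|=1$. Let $\cY$ be the space of functions $y\ge0$, modulo null sets, with $0<\|y\|<\infty$. Its unit sphere $\Sigma$ is a Polish space. For $T=\R$ we use the version $y(t)=\limsup_n n\int_t^{t+1/n}y$. Write $\theta_ty=y(t+\cdot)$ and, for $y\in\Sigma$,
\[
\phi_ty=\theta_ty/\|\theta_ty\|,\qquad U_tF(y)=\|\theta_ty\|\,F(\phi_ty).
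\]
The \emph{spectral measure} of $X$ is the measure on $\Sigma$ given by
\[
m(B)=\int_S\|f_\cdot(s)\|\,\ind_B\big(f_\cdot(s)/\|f_\cdot(s)\|\big)\,\mu(ds).
\]

\begin{Lem}\label{l:m}
The measure $m$ does not depend on the representation. It gives a bijection between laws of processes and finite Borel measures on $\Sigma$ such that
\begin{equation}\label{e:inv}
\int U_tF\,dm=\int F\,dm\qquad\text{for all $t\in T$ and Borel $F\ge0$.}
\end{equation}
The evaluations $y\mapsto y(t)$ represent $X$ over $(\Sigma,m)$, and $\int y(t)\,dm=m(\Sigma)$.
\end{Lem}

We identify a process with its spectral measure. Maxima of independent processes then correspond to sums. A \emph{component} of $m$ is a process $m'\le m$. By \eqref{e:inv}, the flow $\phi$ has the same Radon--Nikodym cocycle for $m$ and $m'$, so $dm'/dm$ has a $\phi$--invariant version. A process is \emph{indecomposable} if its only components are its multiples, that is, if $\phi$ is ergodic under $m$.

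Let $\cM$ be the Polish space of probability measures satisfying \eqref{e:inv}. If $\pi$ is a probability measure on $\cM$, we call $m=\int\omega\,\pi(d\omega)$ a \emph{mixture} with \emph{members} $\omega$. A mixture is thus a continuous analogue of a maximum of independent processes. It should not be confused with a mixture of their laws.

Dynamical properties of $X$ refer to the shift by one unit of time. \emph{Bernoulli} means isomorphic to an i.i.d.\ sequence, possibly of infinite entropy. \emph{Kolmogorov} means that every non--trivial factor has positive entropy. \emph{Rigid} means that $X_{n_k}\to X_0$ in probability for some integers $n_k\to\infty$; this implies zero entropy. The \emph{tail correlation} of $m\in\cM$ is
\[
\chi_m(t)=\int y(0)\wedge y(t)\,m(dy)=1-\tfrac12\int|y(t)-y(0)|\,m(dy).
\]
The process is rigid if and only if $\limsup_n\chi_m(n)=1$. It is mixing if and only if $\chi_m(t)\to0$, and it is ergodic if and only if it is weakly mixing \cite{Sto,KS}.

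We write $H$ for Shannon entropy and $h$ for entropy rate. Ornstein's distance $\dbar$ between stationary sequences is the limit, and also the supremum, of the least expected fraction of disagreements in a coupling of their first $n$ terms.

\begin{Def}
A property of probability preserving systems is \emph{admissible} if it is preserved by isomorphisms, factors, finite products and increasing limits of factors.
\end{Def}

Weak mixing, mixing, zero entropy, and the Kolmogorov and Bernoulli properties are admissible. Bernoulli sequences over a fixed finite alphabet form a $\dbar$--closed set. The Pinsker factor (the largest factor of zero entropy) of a product of weakly mixing systems is the product of their Pinsker factors. For these facts see \cite{Gla,Orn,Shi}.

Let $\nu_m$ be the image on $\cY\times[0,1)$ of $x^{-2}dx\,m(dy)\,dv$ under $(x,y,v)\mapsto(xy,v)$. By \eqref{e:inv} it is invariant under $\theta_t$, acting on the first coordinate. Let $\Pi$ be a Poisson process with intensity $\nu_m$. We may take $X_t=\max\{y(t):(y,v)\in\Pi\}$. For $m\in\cM$,
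\begin{equation}\label{e:nu}
\nu_m\{y(t)>u\}=1/u,\qquad \nu_m\{y(s)>u,\ y(t)>u\}=\chi_m(t-s)/u.
\end{equation}

\begin{Lem}\label{l:susp}
The process $X$ has an admissible property if and only if $\Pi$ has it. In that case every component of $X$ has it too.
\end{Lem}

\section{Classification of Stationary Processes}\label{s:class}

\subsection{Decomposition along the ergodic hierarchy}

\begin{Thm}\label{t:dec}
Let $X$ be a process.

\noindent(i) For each admissible property $\cP$, there is a decomposition $X\eqd X'\vee X''$ into independent processes, unique in law, in which $X'$ has $\cP$ and no non--zero component of $X''$ has $\cP$. Every component of $X$ with $\cP$ is a component of $X'$.

\noindent(ii) The decomposition \eqref{e:three} has a unique refinement into independent processes
\[
X\eqd X^{\rm pos}\vee X^E\vee X^M\vee X^K\vee X^B\vee X^D
\]
in which the maxima of the last two, three, four and five terms are the largest Bernoulli, Kolmogorov, mixing and ergodic components of $X$.
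\end{Thm}

\begin{proof}
A convergent countable sum of spectral measures with $\cP$ has $\cP$, since its process is a factor of a countable product. Together with Lemma \ref{l:susp}, this shows that the invariant sets $B$ for which $m|_B$ has $\cP$ are closed under countable unions. Choose one of maximal measure.

Suppose that a component $m_1=\varrho m$ has $\cP$. Then so does $m|_{\{\varrho>1/n\}}\le nm_1$, for every $n$. Hence $m_1\le m|_B$. This proves existence, with $X'$ given by $m|_B$. If $m=m_1+m_2$ is another such decomposition, then $m|_B-m_1$ is a component of $m_2$ with $\cP$, and so vanishes.

A mixed moving maxima process is a factor of an i.i.d.\ sequence, hence Bernoulli. The five properties in (ii) are therefore nested, and (ii) follows from (i).
\end{proof}

Corollary \ref{c:table} shows that none of the four new terms can be omitted.

\subsection{Co--spectral classes}

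Almost every co--spectral function of $X$ lies in a given Borel cone exactly when $m$ is carried by the trace of that cone on $\Sigma$. This suggests the following terms.

\begin{Def}
A class $\cK\subset\cM$ is:

\noindent(i) \emph{co--spectral}, if $\cK=\{m:m(\cC)=1\}$ for a Borel set $\cC\subset\Sigma$;

\noindent(ii) \emph{jointly co--spectral}, if $\cK=\{m:m^{\otimes r}(\cC_r)=1\text{ for all }r\ge1\}$ for Borel sets $\cC_r\subset\Sigma^r$;

\noindent(iii) \emph{convex}, if a mixture is in $\cK$ whenever almost all its members are;

\noindent(iv) \emph{hereditary}, if almost all members of any mixture in $\cK$ are in $\cK$.
\end{Def}

\begin{Prop}\label{p:psi}
There is a $\phi$--invariant Borel map $\Psi:\Sigma\to\cM$ which, under every $m\in\cM$, is a regular conditional distribution given the invariant $\sigma$--field. In particular $m=\int\Psi(y)\,m(dy)$. This is the only way of writing $m$ as a mixture of indecomposable processes. For $m$--almost every $y$ and all $n\in\Z$,
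\begin{equation}\label{e:chiy}
\chi_y(n):=\chi_{\Psi(y)}(n)=\lim_{j\to\infty}\frac{\int_{[-j,j)}y(t)\wedge y(t+n)\,dt}{\int_{[-j,j)}y(t)\,dt}.
\end{equation}
\end{Prop}

\begin{Thm}\label{t:crit}
A class is co--spectral if and only if it is Borel, convex and hereditary. One can then take $\cC=\Psi^{-1}(\cK)$.
\end{Thm}

\begin{proof}
The conditions are necessary because $m\mapsto m(\cC)$ is Borel and commutes with mixtures. Conversely, apply convexity and heredity to $m=\int\Psi(y)\,m(dy)$. They give that $m\in\cK$ if and only if $m(\Psi^{-1}\cK)=1$.
\end{proof}

\begin{Example}\label{ex:easy}
The mixed moving maxima and the ergodic processes form co--spectral classes \cite{WS,DK}. Mixing is convex, by dominated convergence in $\chi_m=\int\chi_\omega\,\pi(d\omega)$. Rigidity is hereditary: if $\sum_k(1-\chi_m(n_k))<\infty$, then $\chi_\omega(n_k)\to1$ for almost every $\omega$. Indecomposability is jointly co--spectral, by the condition $\Psi(y)=\Psi(y')$, but it is not convex. So tuples describe strictly more classes than cones do.
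\end{Example}

\section{Entropy and Co--spectral Functions}\label{s:ent}

\subsection{Mixtures}

For a Borel set $A\subset\cY\times[0,1)$ with $\nu_m(A)<\infty$, let $h(m,A)$ be the entropy rate of the counts $\xi_n=\Pi(\theta_{-n}A)$, $n\in\Z$. The events $\{X_{t+n}>u\}$ are functions of the counts for $A=\{y(t)>u\}$. Hence $X$ has zero entropy as soon as $h(m,A)=0$ for these sets, with $t\in T$ and $u>0$ rational.

\begin{Lem}\label{l:conc}
If $m=\int\omega\,\pi(d\omega)$, then $\int h(\omega,A)\,\pi(d\omega)\le3h(m,A)$.
\end{Lem}

\begin{proof}
Fix $n$. For a finite measure $\rho$ on $\{0,1\}^n\setminus\{0\}$, let $G(\rho)$ be the entropy of $\sum_wK_ww$, where the $K_w$ are independent Poisson variables with means $\rho(w)$. Then $H(\xi_0,\dots,\xi_{n-1})=G(\rho_m)$, where $\rho_m$ is the image of $\nu_m$ under the map recording visits to $A$. Moreover $\rho_m=\int\rho_\omega\,\pi(d\omega)$.

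The function $G$ is non--decreasing. The inequality of Kaimanovich and Vershik \cite{KV},
\[
H(Y_1+Y_2+Y_3)-H(Y_1+Y_2)\le H(Y_1+Y_3)-H(Y_1)
\]
for independent $Y_i$, shows that $G(\rho+\rho')-G(\rho)$ is non--increasing in $\rho$.

Build $\rho_m$ by adding its atoms $w_1,w_2,\dots$ in order, and let $\Delta_i$ be the increase of $G$ at step $i$. Thus $\sum_i\Delta_i=G(\rho_m)$. Now add $c_i=\lceil\rho_\omega(w_i)/\rho_m(w_i)\rceil$ further copies of the $i$th atom, for each $i$. Each copy increases $G$ by at most $\Delta_i$, and for almost every $\omega$ the result dominates $\rho_\omega$. So $G(\rho_\omega)\le G(\rho_m)+\sum_ic_i\Delta_i$. Since $\int c_i\,d\pi\le2$, we get $\int G(\rho_\omega)\,d\pi\le3G(\rho_m)$. Finally use $h(\omega,A)\le G(\rho_\omega)/n$ and let $n\to\infty$.
\end{proof}

\begin{Lem}\label{l:pinsker}
If $m$ is ergodic but not Kolmogorov, there is a Borel set $A$ with $0<\nu_m(A)<\infty$ and $h(m,A)=0$.
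\end{Lem}

\begin{Thm}\label{t:K}
Zero entropy is hereditary, and the Kolmogorov property is convex.
\end{Thm}

\begin{proof}
If $m$ has zero entropy, so has $\Pi$, and $h(m,A)=0$ for all $A$. By Lemma \ref{l:conc}, almost every member satisfies $h(\omega,\{y(t)>u\})=0$ for all rational $t$ and $u$. It therefore has zero entropy.

Suppose next that almost all members are Kolmogorov. Then $m$ is mixing, by Example \ref{ex:easy}. If $m$ is not Kolmogorov, take $A$ from Lemma \ref{l:pinsker}. By Lemma \ref{l:conc}, a set of members of positive measure has $0<\nu_\omega(A)<\infty$ and $h(\omega,A)=0$. Their Poisson processes have non--trivial factors of zero entropy, contrary to Lemma \ref{l:susp}.
\end{proof}

\subsection{A test on pairs of co--spectral functions}

With $\chi_y$ as in \eqref{e:chiy}, put
\[
W=\Big\{(y,y')\in\Sigma^2:\ \limsup_{n\to\infty}\,\chi_y(n)\wedge\chi_{y'}(n)=1\Big\}.
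\]

\begin{Thm}\label{t:pair}
Let $m\in\cM$.

\noindent(i) If $m$ is rigid, then $m^{\otimes2}(W)=1$.

\noindent(ii) If $m^{\otimes2}(W)=1$, then $m$ has zero entropy.

\noindent(iii) If $m$ is Kolmogorov, then $m^{\otimes2}(W)=0$.
\end{Thm}

We shall use that a non--negative integer variable with mean $x$ has at most the entropy of the geometric law, and hence at most
\begin{equation}\label{e:geom}
\varphi(x)=x\log(e+e/x).
\end{equation}
The function $\varphi$ is increasing and concave, and $\varphi(0+)=0$.

\begin{proof}
Part (i) follows from the argument for rigidity in Example \ref{ex:easy}.

Let $\pi$ be the law of $\Psi$ under $m$. For $n\ge1$ put $\Omega_n^\epsilon=\{\omega:\chi_\omega(n)>1-\epsilon\}$. Call a Borel set $\Omega'\subset\cM$ \emph{thin} if $\sum_n\pi(\Omega'\cap\Omega_n^\epsilon)^2<\infty$ for some $\epsilon>0$. Let $\Omega_*$ be the complement of the essential union of the thin sets. For two thin sets and small $\epsilon$, the Cauchy--Schwarz inequality shows that almost every pair in their product lies in only finitely many sets $\Omega_n^\epsilon\times\Omega_n^\epsilon$. Hence
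\[
m^{\otimes2}(W)\le1-(1-\pi(\Omega_*))^2 .
\]
Both (ii) and (iii) follow once we show that the component $m_*=\int_{\Omega_*}\omega\,\pi(d\omega)$ has zero entropy. Fix $\epsilon,\delta>0$.

\smallskip
\emph{Step 1. There is a countable partition $\{\Omega^{(i)}\}$ of $\Omega_*$, modulo $\pi$, and there are finite sets $F_i\subset\Z$, such that}
\begin{equation}\label{e:dict}
\chi_\omega(n)>1-2\epsilon\quad(\omega\in\Omega^{(i)},\ n\in F_i),\qquad
\log\frac{2e|F_i|}{\pi(\Omega^{(i)})}\le\delta|F_i|.
\end{equation}
By exhaustion, it suffices to find one such cell in any $\Omega'\subset\Omega_*$ of positive measure. The numbers $p_n=\pi(\Omega'\cap\Omega_n^\epsilon)$ are not square summable. So, for arbitrarily large $N$, there are $N$ indices with $p_n\ge N^{-2/3}$. The number of these indices for which $\omega\in\Omega'\cap\Omega_n^\epsilon$ is at most $N$ and has mean at least $N^{1/3}$. For large $N$ it is therefore at least $N^{1/3}/2$ with probability at least $1/N$.

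By greedy selection, any $k$ integers contain a subset of size of order $k^{1/3}$ whose pairwise sums are distinct. So each such $\omega$ has $l=\lfloor N^{1/10}\rfloor$ indices with distinct pairwise sums. There are at most $N^l$ possible sets of indices, and one of them, say $\Lambda$, satisfies
\[
\pi\Big(\Omega'\cap\bigcap_{n\in\Lambda}\Omega_n^\epsilon\Big)\ge N^{-l-1}.
\]
Take this intersection as the cell, with $F=\Lambda+\Lambda$. The first part of \eqref{e:dict} holds because $1-\chi_\omega$ is subadditive. The second holds for large $N$ because $|F|=l(l+1)/2$.

\smallskip
\emph{Step 2. Reconstruction from a sparse sample.}
Let $A=\{y(t)>u\}$ and $K\ge u$. Let $\xi^i_n$ count the points of $\Pi$ in $\theta_{-n}A$ with $\Psi(y/\|y\|)\in\Omega^{(i)}$. Then $\xi=\sum_i\xi^i$ is the sequence of counts for $m_*$. Given $\Pi$, draw independent Poisson variables $\eta^i_n$ with means $K\xi_n^i/|F_i|$, and put
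\[
\hat\xi_n=\frac1K\sum_i\sum_{j\in F_i}\eta^i_{n+j}.
\]
By \eqref{e:nu} and \eqref{e:dict}, $\E|\xi^i_j-\xi^i_0|\le4\epsilon\,\pi(\Omega^{(i)})/u$ for $j\in F_i$. Also $K\hat\xi_0$ is conditionally Poisson, and its mean is at most $K/u$. Therefore
\[
\E|\hat\xi_0-\xi_0|\le\beta:=4\epsilon/u+(Ku)^{-1/2}.
\]
Let $\zeta_n$ be $\xi_n$ minus the integer nearest to $\hat\xi_n$. Then $\E|\zeta_0|\le2\beta$, so $H(\zeta_0)\le2\varphi(2\beta)$. The mean of $\eta^i_0$ is $K\pi(\Omega^{(i)})/(u|F_i|)$, so \eqref{e:geom} and \eqref{e:dict} give $\sum_iH(\eta_0^i)\le K\delta/u$. Since $\xi$ is a factor of $(\eta,\zeta)$,
\[
h(m_*,A)\le K\delta/u+2\varphi(2\beta).
\]
Let $\delta\to0$, and then $\epsilon\to0$ and $K\to\infty$.
\end{proof}

\section{Hierarchical Moving Maxima}\label{s:ex}

The theorems of this section hold for both $T=\Z$ and $T=\R$. It is enough to prove them on $\Z$. Indeed, given a process $X$ on $\Z$, put
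\[
\widetilde X_t=\max\{y(\lfloor t+v\rfloor):(y,v)\in\Pi\},\qquad t\in\R .
\]
This process is stationary. Its unit shift is a factor of $\Pi$ and has $X$ as a factor. By Lemma \ref{l:susp}, $X$ and $\widetilde X$ have the same admissible properties. The tail correlation of $\widetilde X$ is the linear interpolation of that of $X$. Its spectral measure is the image of $m$ under a fixed kernel, so mixtures and equivalences of measures are preserved. Shift invariant cones pull back to shift invariant cones, so indecomposability is preserved too.

\subsection{The construction}

The parameters are integers $M_k\ge2$, $R_k\ge1$, $L_k$, and finitely supported probability measures $\gamma_k\ne\delta_0$ on $\{0,1,\dots\}$, for $k\ge1$. We put $L_0=1$ and require
\begin{equation}\label{e:gap}
R_k+3L_{k-1}\le n\le L_k/M_k\qquad\text{whenever $n\ne0$ and $\gamma_k(n)>0$.}
\end{equation}
Let $\gamma=\bigotimes_k\gamma_k$, and fix a sequence of \emph{gaps} $d=(d_k)$ in its support. Define random sets $C_k\subset[0,L_k)$, starting from $C_0=\{0\}$. If $d_k=0$, put $C_k=C_{k-1}$. Otherwise put
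\begin{equation}\label{e:C}
C_k=\bigcup_{j=0}^{M_k-1}\big(jd_k+V_j+C_{k-1}^{(j)}\big).
\end{equation}
Here the $C^{(j)}_{k-1}$ are copies of $C_{k-1}$, the $V_j$ are uniform on $\{0,\dots,R_k-1\}$, and all are independent.

Take a Poisson process of triples $(t,x,C)$ with intensity $dt\,x^{-2}dx\,\PP(C_k\in dC)/|C|$. We call $t+C$ a \emph{$k$--cluster} with \emph{root} $t$, \emph{height} $x$ and \emph{type} $(d_1,\dots,d_k)$. Let $X^{(k)}_n$ be the greatest height of a cluster containing $n$. This is a mixed moving maxima process $m_d^{(k)}\in\cM$.

The pieces in \eqref{e:C} are more than $2L_{k-1}$ apart. A window of $2L_{k-1}$ consecutive integers thus meets at most one piece of each $k$--cluster. The pieces meeting it form a Poisson process with the same intensity as the $(k-1)$--clusters meeting it in $X^{(k-1)}$. Consequently there is a process $m_d\in\cM$ such that
\begin{equation}\label{e:window}
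\text{$m_d$ and $m_d^{(k)}$ have the same law on windows of length $2L_k$.}
\end{equation}
The same holds for the mixtures $m_\gamma$ and $m_\gamma^{(k)}$ obtained by integrating $d$ against $\gamma$. In $m^{(k)}_\gamma$ the clusters have independent random types. By \eqref{e:window},
\begin{equation}\label{e:chi}
\chi_{m_d}(n)=\E\,\frac{|C_k\cap(C_k-n)|}{|C_k|},\qquad0\le n<L_k .
\end{equation}
If all $R_j=1$, the sets $C_k$ are determined by $d$, and
\begin{equation}\label{e:rig}
\chi_{m_d}(d_k)\ge1-1/M_k\qquad\text{when }d_k\ne0 .
\end{equation}

For the rest of this subsection suppose that no gap is zero. Then $|C_k|=N_k:=M_1\cdots M_k$, with $N_0=1$.

\begin{Lem}\label{l:indec}
Each $m_d$ is indecomposable.
\end{Lem}

Let $Q_k$ be the number of possible types of $k$--clusters. Fix $u>0$. For a finite set $I\subset\Z$, the \emph{record} $\cR_I$ lists how many clusters of $m_\gamma^{(k)}$ have height above $u$, for each type and each root in $I$. By \eqref{e:geom} and concavity, $H(\cR_I)\le|I|\,Q_k\,\varphi(1/(uN_kQ_k))$. Hence
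\begin{equation}\label{e:record}
H(\cR_I)=o(|I|)\ \text{ as $k\to\infty$, uniformly in $I$, if }\log Q_k=o(N_k).
\end{equation}

Let $[x]_k$ be the largest point of the grid $\{i2^{-k}:0\le i\le4^k\}$ not exceeding $x$. If the sequence $X^{(k)}$, for either $m_d$ or $m_\gamma$, satisfies
\begin{equation}\label{e:cauchy}
\sum_k\dbar\big([X^{(k)}]_k,[X^{(k-1)}]_k\big)<\infty,
\end{equation}
then the limit $X$ is Bernoulli. Indeed, the grids are nested, so \eqref{e:window} and \eqref{e:cauchy} make $[X]_j$ the $\dbar$--limit of the Bernoulli sequences $[X^{(k)}]_j$. The factors $[X]_j$ increase to $X$.

\subsection{Bernoulli mixtures of rigid processes}

\begin{Lem}\label{l:AP}
Fix $M\ge2$ and $\rho>0$. For a finitely supported probability measure $g$ on $\{1,2,\dots\}$, let
\[
\xi^g=\sum_{t\in\Z}\sum_{n\ge1}K_{t,n}\ind_{\{t,t+n,\dots,t+(M-1)n\}},
\]
where the $K_{t,n}$ are independent Poisson variables with means $\rho g(n)/M$. As $\max g\to0$, the sequence $\xi^g$ converges in $\dbar$ to the i.i.d.\ Poisson sequence with mean $\rho$.
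\end{Lem}

\begin{Thm}\label{t:rigid}
Let $a:[1,\infty)\to(0,\infty)$ be non--increasing.

\noindent(i) If $\int_1^\infty a=\infty$, there is a Bernoulli process $m\in\cM$, with $\chi_m\le a$ on $[1,\infty)\cap T$, which is a mixture of indecomposable rigid processes.

\noindent(ii) If $\int_1^\infty a<\infty$, every $m\in\cM$ with this bound is a mixed moving maxima process. So is almost every member of any mixture equal to $m$.
\end{Thm}

\begin{proof}
(i) Take $M_k=k+1$ and $R_k=1$, with no zero gaps. Every $m_d$ is then rigid by \eqref{e:rig} and indecomposable by Lemma \ref{l:indec}. We choose $\gamma_k$ inductively and put $L_k=M_k\max\operatorname{supp}\gamma_k$.

For each positive grid value $c$ and each type $\tau$ of $(k-1)$--clusters, count at each site the roots of $(k-1)$--clusters with type $\tau$ and $[x]_k=c$. There are finitely many such sequences of counts, and they are independent. In $m_\gamma^{(k-1)}$ each is i.i.d.\ Poisson, with a mean $\rho_{c,\tau}$ that does not depend on $\gamma_k$. In $m_\gamma^{(k)}$, counting the pieces of the $k$--clusters, it is the sequence of Lemma \ref{l:AP} with parameters $M_k$, $\rho_{c,\tau}$ and $\gamma_k$. The sequences $[X^{(k-1)}]_k$ and $[X^{(k)}]_k$ are the same function of these counts, of range $L_{k-1}$. So there is $\delta_k>0$ such that the $k$th term of \eqref{e:cauchy} is at most $2^{-k}$ whenever $\max\gamma_k\le\delta_k$.

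Since $\sum_na(M_kn)=\infty$, we can choose $\gamma_k$ with finite support in $(3L_{k-1},\infty)$ and
\[
\gamma_k(n)\le\min\{\delta_k,\ a(M_kn)/N_k\}.
\]
Then $m=m_\gamma$ is Bernoulli.

Let $L_{k-1}\le n<L_k$, and condition on $d_1,\dots,d_{k-1}$. Two points of $C_k$ at distance $n$ lie in different pieces. There are at most $N_k^2$ choices of the pieces and of the positions within them. Each choice gives distance $n$ for at most one value of $d_k$, and this value satisfies $M_kd_k\ge n+1$. So \eqref{e:chi} gives $\chi_m(n)\le a(n+1)$. This bound also suffices after linear interpolation.

(ii) We argue directly on either $T$. Since $\sum_{n\in\Z}\chi_m(n)<\infty$, we have $\sum_ny(t)\wedge y(t+n)<\infty$ almost everywhere, for each $t$. Thus $0<\sum_ny(t+n)<\infty$ almost everywhere on $\{y(t)>0\}$. On the conservative part of $\phi_1$ such a sum is $0$ or $\infty$ \cite[Chapter 3]{Kre}. The sets $\{y(t)>0\}$, $t$ rational, cover $\Sigma$ modulo $m$, so the flow is dissipative. Now apply \cite[Theorem 6.4]{WS} and Example \ref{ex:easy}.
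\end{proof}

\begin{Rem}
Any cone that contains almost every co--spectral function of the process in (i) does the same for some rigid process. This rules out a cone for every property implied by the Bernoulli property and incompatible with rigidity, such as mild mixing or Lebesgue spectrum. Also, Lemma \ref{l:conc} has no reverse inequality, although Poisson entropy is known to be linear \cite{JMRR}.
\end{Rem}

\subsection{Tuples of co--spectral functions}

Call a random element $m'$ of $\cM$ a \emph{twin} of $m\in\cM$ if the measures $\E[m'^{\otimes r}]$ and $m^{\otimes r}$ are equivalent for every $r\ge1$. For a jointly co--spectral class $\cK$ we then have
\begin{equation}\label{e:twin}
m\in\cK\quad\Longleftrightarrow\quad m'\in\cK\ \text{ almost surely.}
\end{equation}

\begin{Thm}\label{t:twin}
(i) Some Bernoulli process has a twin that almost surely has zero entropy.

\noindent(ii) Some mixing process has a twin that is almost surely rigid.
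\end{Thm}

The two parts cannot be merged: by Theorem \ref{t:pair}, no Kolmogorov process has a rigid twin.

\begin{proof}
In both cases $M_k=k+1$, $R_k=1$, $m=m_\gamma$ and $m'=m_{\gamma'}$, where $\gamma'$ is a random product measure. It suffices to make $\E[\gamma'^{\otimes r}]$ equivalent to $\gamma^{\otimes r}$. We use Kakutani's theorem \cite{Kak}: two infinite products with equivalent factors are equivalent if the squared Hellinger distances between the factors are summable.

(i) Take $\gamma$ from Theorem \ref{t:rigid}. Independently for each $k$, let $\gamma_k'=\gamma_k$ with probability $2^{-k}$. Otherwise let $\gamma'_k$ be the empirical measure of $2^k$ independent samples from $\gamma_k$. Then $\E[\gamma_k'^{\otimes r}]$ and $\gamma_k^{\otimes r}$ have the same finite support. Their total variation distance is at most $r^22^{-k}$, which bounds the probability of using one sample twice in $r$ draws. So $m'$ is a twin of $m$.

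By the Borel--Cantelli lemma, the number of types for $\gamma'$ almost surely satisfies $\log Q_k=O(k^2)=o(N_k)$. As $R_j=1$, the indicators $\ind\{X^{(k)}_n>u\}$, $0\le n<L_k$, are functions of $\cR_{(-L_k,L_k)}$. By \eqref{e:window} and \eqref{e:record}, the sequence $\ind\{X_n>u\}$ has entropy rate zero for every $u$. Hence $m'$ has zero entropy.

(ii) Put $e_k=3L_{k-1}+1$ and $L_k=M_ke_k$. Split the levels $k$ into consecutive blocks $I_b$, $b\ge2$, with $|I_b|=(2b)^b$. For $k\in I_b$ let $\gamma_k=(1-1/b)\delta_0+(1/b)\delta_{e_k}$. By \eqref{e:chi}, $\chi_m(n)\le1/b$ for $L_{k-1}\le n<L_k$, so $m$ is mixing.

Independently for each $b$, with probability $1/2$, pick $k\in I_b$ uniformly and replace $\gamma_k$ by $\delta_{e_k}$. This defines $\gamma'$. Almost surely there are infinitely many replacements, so $m'$ is rigid by \eqref{e:rig}. On the block $I_b$, the density of $\E[\gamma'^{\otimes r}]$ with respect to $\gamma^{\otimes r}$ is
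\[
\frac12+\frac{b^r}{2|I_b|}\sum_{k\in I_b}\ind\{d^1_k=\dots=d^r_k=e_k\}.
\]
It is positive, and its variance is at most $b^r/|I_b|$, which is summable in $b$.
\end{proof}

\subsection{A non--Bernoulli mixture of Bernoulli processes}

We need a form of the extremality of Bernoulli sequences, a property that goes back to Thouvenot. A short proof is in the Appendix.

\begin{Lem}\label{l:extr}
Let $Z$ be a Bernoulli sequence over a finite alphabet. Along some sequence $n\to\infty$, let $\cR_n$ be a discrete variable defined jointly with $Z_{[0,n)}$, with $H(\cR_n)=o(n)$. Then there is a copy $Z'$ of $Z_{[0,n)}$, independent of $\cR_n$, with $\E\#\{t:Z_t\ne Z'_t\}=o(n)$.
\end{Lem}

\begin{Thm}\label{t:nonB}
There is a mixture of indecomposable Bernoulli processes which is not Bernoulli.
\end{Thm}

\begin{proof}
Take $M_k=2^{k+1}$ and $R_k=128^kN_{k-1}$, so that $\log(M_kR_k)=O(k^2)$. Put $q_k=u^{-(3/2)^k}$, with $u\ge2$ so large that
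\begin{equation}\label{e:q}
2M_k^2R_k^2\,q_{k-1}^2\le q_k\qquad\text{for all }k\ge1 .
\end{equation}
Define inductively
\[
S_k=\big\lceil2^{k+3}M_k^2(R_k+3L_{k-1})^2N_k/q_k\big\rceil,\qquad L_k=2M_kS_k,
\]
and let $\gamma_k$ be uniform on $\{S_k+1,\dots,2S_k\}$. Then \eqref{e:gap} holds and $d_k>2R_k$. From $\log S_k\le2\log S_{k-1}+O((3/2)^k)$ we get $\log Q_k=O(2^k)=o(N_k)$. The members $m_d$ of $m=m_\gamma$ are indecomposable by Lemma \ref{l:indec}.

\smallskip
\emph{Step 1. Every $m_d$ is Bernoulli.}
Fix $k$, and cut $\Z$ into blocks of length $b=32^kN_{k-1}=4^{-k}R_k$. For each of the $4^k$ positive grid values $c$, put $\rho_c=\int_{[x]_k=c}x^{-2}dx$. Then $\sum_c\rho_c=2^k$. We couple the clusters with $[x]_k=c$ separately for each $c$.

In $X^{(k)}$, given the root of a $k$--cluster, the root of each of its pieces is uniform on an interval of length $R_k$. Call the root of a piece \emph{regular} if its block is contained in that interval. It fails to be regular with probability at most $2b/R_k$. Given the roots of the $k$--clusters and the blocks containing the roots of their pieces, the regular roots are independent and uniform in their blocks. Since $d_k>2R_k$, no block contains the roots of two pieces of one cluster. So the number of roots of pieces in a block is Poisson with mean $\beta_c=b\rho_c/N_{k-1}$.

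To generate $X^{(k-1)}$, draw for each block an independent Poisson number of roots with mean $\beta_c$. Put as many as possible on distinct regular roots, chosen without regard to their positions in the block. Place the others uniformly. This gives the required Poisson process of roots. Give matched roots the same $(k-1)$--cluster. The expected number of unmatched roots per block, in both processes together, is at most $\sqrt{2\beta_c}+4\beta_cb/R_k$. Each affects at most $N_{k-1}$ sites. So the $k$th term of \eqref{e:cauchy} is at most
\[
\sum_c\big(\sqrt{2\cdot32^{-k}\rho_c}+4^{1-k}\rho_c\big)\le(\sqrt2+4)\,2^{-k}.
\]

\smallskip
\emph{Step 2. Clusters of a prescribed type do not fit into the mixture.}
Let $X$ have spectral measure $m$, and put $B=\{t:X_t>u\}$. Fix $d$. Call $t$ \emph{$0$--marked} if $t\in B$. Call $t$ \emph{$k$--marked} if at least two of the intervals
\[
t+jd_k+[0,R_k),\qquad0\le j<M_k,
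\]
contain a $(k-1)$--marked site. This is an increasing event that depends on $B\cap[t,t+L_k)$. If the root of a $k$--cluster of type $(d_1,\dots,d_k)$ is not $k$--marked, then at most one of its pieces has a $(k-1)$--marked root. By induction,
\begin{equation}\label{e:half}
\text{at most a fraction $\textstyle\sum_{j\le k}1/M_j\le\frac12$ of that cluster lies in $B$.}
\end{equation}

Let $p_k(d)$ be the probability that $0$ is $k$--marked. Put $J_j=jd_k+[0,R_k+L_{k-1})$ and
\[
\epsilon_k(d_k)=\sum_{j<j'}\ \sum_{s\in J_j,\ s'\in J_{j'}}\chi_m(s'-s).
\]
The event that $jd_k+[0,R_k)$ contains a $(k-1)$--marked site depends on $B\cap J_j$, and has probability at most $R_kp_{k-1}(d)$. By \eqref{e:nu}, with probability at least $1-\epsilon_k(d_k)$ no point of $\Pi$ exceeds $u$ in two of the windows $J_j$. The points that exceed $u$ in $J_j$ and in no other window form independent Poisson processes as $j$ varies. Since the events are increasing, it follows that
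\begin{equation}\label{e:rec}
p_k(d)\le M_k^2R_k^2\,p_{k-1}(d)^2+\epsilon_k(d_k).
\end{equation}

Fix $j<j'$ and the positions of $s,s'$ within their windows. Then $s'-s$ lies in $(0,L_k)$ and is an injective function of $d_k$. By \eqref{e:chi}, $\sum_{0<n<L_k}\chi_m(n)\le N_k$. Hence
\[
\int\epsilon_k\,d\gamma_k\le M_k^2(R_k+L_{k-1})^2N_k/S_k\le2^{-k-3}q_k .
\]
Call a type \emph{good} if $\epsilon_j(d_j)\le q_j/2$ for all $j\le k$. By Markov's inequality, the good types have probability at least $3/4$. As $p_0\le1/u=q_0$, relations \eqref{e:q} and \eqref{e:rec} give $p_k(d)\le q_k\le1/2$ for every good type.

\smallskip
\emph{Step 3. The mixture is not Bernoulli.}
Suppose that it is. Then so is $Z_t=\ind\{X_t>u\}$. Let $n=2L_k$, and realize $Z_{[0,n)}$ from the clusters of $m_\gamma^{(k)}$, as \eqref{e:window} allows. The record $\cR=\cR_{[0,L_k)}$ has entropy $o(n)$ by \eqref{e:record}, and all recorded clusters lie in $[0,n)$. Take $Z'$ from Lemma \ref{l:extr}, and define marks with respect to $B'=\{t:Z'_t=1\}$.

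The set $B'$ is independent of $\cR$. By Step 2, the expected number of recorded clusters whose root is not $k$--marked for their own type is at least $\frac38L_k/(uN_k)$. By \eqref{e:half}, each of them has at least $N_k/2$ sites at which $Z_t=1$ and $Z'_t=0$. Let $\xi_t$ be the number of clusters of height above $u$ that contain $t$. It is Poisson with mean $1/u$. The Cauchy--Schwarz inequality now gives
\[
\frac{3n}{32u}\le\E\sum_{0\le t<n}\xi_t\ind\{Z_t\ne Z'_t\}\le\big(n\,\E\xi_0^2\big)^{1/2}\big(\E\#\{t:Z_t\ne Z_t'\}\big)^{1/2}=o(n),
\]
a contradiction.
\end{proof}

\subsection{Consequences and an open question}

\begin{Coro}\label{c:table}
All entries of \eqref{e:table} hold, for $T=\Z$ and for $T=\R$. Each of $X^E$, $X^M$, $X^K$ and $X^B$ in Theorem \ref{t:dec} is non--zero for some process.
\end{Coro}

\begin{proof}
The positive entries are Example \ref{ex:easy} and Theorem \ref{t:K}. Theorem \ref{t:nonB} shows that the Bernoulli property is not convex. Theorem \ref{t:rigid}(i) gives the other negative entries in the first two columns. Those in the last column follow from Theorem \ref{t:twin} and \eqref{e:twin}.

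The Bernoulli process of Theorem \ref{t:rigid}(i) is not dissipative, since its members are not mixing. So it has $X^B\ne0$. Almost all its members are ergodic, and so have $X^E\ne0$. The mixing process of Theorem \ref{t:twin}(ii) satisfies $m^{\otimes2}(W)=1$, because its twin does. It has zero entropy by Theorem \ref{t:pair}, and so $X^M\ne0$. The process of Theorem \ref{t:nonB} is Kolmogorov by Theorem \ref{t:K}, and so $X^K\ne0$.
\end{proof}

\begin{Rem}
A class consisting of one indecomposable process $\omega$ is co--spectral, with $\cC=\Psi^{-1}\{\omega\}$. Theorems \ref{t:nonB} and \ref{t:rigid} therefore show that neither the Bernoulli processes nor those of zero entropy have a largest co--spectral subclass.
\end{Rem}

We have not treated all isomorphism invariants, and the following remains open.

\begin{Question}
Is there a purely dynamical description of the admissible properties that define co--spectral classes?
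\end{Question}

\appendix
\section{Proofs of Auxiliary Results}

\subsection{Proofs for Sections \ref{s:pre} and \ref{s:class}}

\begin{proof}[Proof of Lemma \ref{l:m}]
Fix a jointly measurable minimal representation $\{g_t\}$. By \cite[Theorem 4.2]{WS}, any other representation has the form $f_t=\eta\cdot(g_t\circ\Phi)$ almost everywhere, where $\Phi$ carries $\eta\,d\mu$ to the control measure of $g$. By Fubini's theorem, $f$ and $g$ give the same $m$. Applying this to $\{f_{t+s}\}_{s\in T}$ gives \eqref{e:inv}.

Conversely, \eqref{e:inv} says that integrals of $1$--homogeneous functionals of $y$ are shift invariant. So $\int y(t)\,dm$ is constant, and it equals $\int\|y\|\,dm=m(\Sigma)$. The evaluations thus represent a measurable stationary process with spectral measure $m$. If $m$ came from $X$, Lebesgue's differentiation theorem shows that this process and $X$ have the same finite--dimensional laws outside a null set of times. Both are continuous in probability, so their laws agree.
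\end{proof}

\begin{proof}[Proof of Lemma \ref{l:susp}]
For each dyadic interval $J$ of length $2^{-n}$, let $X^J$ be the maximum over the points of $\Pi$ with $v\in J$. These are independent copies of $2^{-n}X$. The factors they generate increase with $n$.

The points of $\Pi$ have distinct marks $v$, and for fixed $t$ and $\epsilon>0$ only finitely many have $y(t)>\epsilon$. So, as $J$ shrinks to $v$, the value $X^J_t$ decreases to $y(t)$ if $(y,v)\in\Pi$, and to $0$ if $v$ is not a mark. We thus recover every point at all rational times. This determines $y$ almost everywhere, since its dyadic step approximations converge to it in $L^1(m)$ for the norm $\|\cdot\|$. Hence $\Pi$ is an increasing limit of finite powers of $X$. Also $X$ is a factor of $\Pi$. So is each component $\varrho m$: keep the points with $v<\varrho(y/\|y\|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:psi}]
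Define probability measures on $\Sigma$ by
\[
\Psi_j(y)(F)=\int_{[-j,j)}U_tF(y)\,dt\Big/\int_{[-j,j)}U_t1(y)\,dt,\qquad j=1,2,\dots
\]
Let $\Sigma_0$ be the Borel set on which $\Psi_j(y)$ has a weak limit $\Psi(y)$ and
\[
\big(U_j1(y)+U_{-j}1(y)\big)\Big/\int_{[-j,j)}U_t1(y)\,dt\to0 .
\]
Since $U_{t+s}1\le e^{|s|}U_t1$, a fixed translation of the interval does not change the limit on $\Sigma_0$. So $\Sigma_0$ and $\Psi$ are invariant. As $U_s$ preserves bounded continuous functions, also $\Psi(y)\in\cM$. Let $\Psi$ be constant off $\Sigma_0$.

Fix $m\in\cM$ and $F\in L^1(m)$. Put $\bar F=\int_{[0,1)}U_tF\,dt$, and let $\cI_1$ be the $\sigma$--field of $\phi_1$--invariant sets. On the conservative part of $\phi_1$, apply the Hurewicz ratio ergodic theorem to $U_1$ and $U_{-1}$. On the dissipative part, sum over the whole orbit. In both cases
\[
\Psi_j(\cdot)(F)\to F^*=\E_m[\bar F\mid\cI_1]\big/\E_m[\bar1\mid\cI_1]\qquad\text{almost everywhere.}
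\]
The second condition in the definition of $\Sigma_0$ holds almost everywhere by the Chacon--Ornstein lemma. The same lemma shows that $F^*$ is invariant under the flow. (For both results see \cite[Chapter 3]{Kre}.) For an invariant set $B$, \eqref{e:inv} gives
\[
\int_BF\,dm=\int_B\bar F\,dm=\int_BF^*\bar1\,dm=\int_BF^*dm .
\]
So $F^*$ is the conditional expectation of $F$ given the invariant $\sigma$--field. Letting $F$ run through a countable convergence determining family proves that $m(\Sigma_0)=1$ and that $\Psi$ is a regular conditional distribution. The choices $F=y(0)\wedge y(n)$ and $F=y(0)$ give \eqref{e:chiy}.

It follows that $\omega\in\cM$ is indecomposable if and only if $\omega\{\Psi=\omega\}=1$. This holds for $\omega=\Psi(y)$ and almost every $y$, because $\Psi$ is invariant. It also shows that in any mixture of indecomposable processes, $\pi$ is the law of $\Psi$.
\end{proof}

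\subsection{Proofs for Sections \ref{s:ent} and \ref{s:ex}}

\begin{proof}[Proof of Lemma \ref{l:pinsker}]
By Lemma \ref{l:susp}, $\Pi$ is weakly mixing and its Pinsker $\sigma$--field $\cZ$ is not trivial. A partition of $[0,1)$ into dyadic intervals $J$ splits $\Pi$ into independent factors $\Pi_J$. Hence $\cZ$ is generated by their Pinsker $\sigma$--fields $\cZ_J$.

We use the chaos expansion of $L^2(\Pi)$ \cite[Chapter 18]{LP}, and write $I$ for the compensated Poisson integral. For $g=g(y)\in L^2(\nu_m)$ put
\[
\zeta(J)=\E[I(g\ind_J)\mid\cZ]=\E[I(g\ind_J)\mid\cZ_J].
\]
For every dyadic partition, $\zeta([0,1))=\sum_J\zeta(J)$, and $\zeta(J)$ is a function of $\Pi_J$. So the $n$th chaos kernel of $\zeta([0,1))$ vanishes unless all $n$ marks lie in one interval of the partition. Refining the partition shows that the kernel is zero for $n\ge2$. Thus $\zeta([0,1))=I(G)$ for some $G\in L^2(\nu_m)$. Conditioning on $\Pi_J$ gives $\zeta(J)=I(G\ind_J)$.

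Suppose that $G=0$ for every $g$. By independence, every product $\prod_iI(g_i\ind_{J_i})$ over disjoint dyadic intervals then has conditional expectation zero given $\cZ$. These products span a dense subspace of the centered variables in $L^2(\Pi)$. So $\cZ$ would be trivial.

Hence some $G$ is not zero. The c\`adl\`ag martingale $v\mapsto I(G\ind_{[0,v]})$ is $\cZ$--measurable, and its jumps are the values of $G$ at the points of $\Pi$. So $\Pi(A)$ is $\cZ$--measurable for $A=\{|G|>\epsilon\}$. For small $\epsilon>0$ this set has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:indec}]
Consider the probability measure $\tilde m(dy)=y(0)\,m_d(dy)$. By \eqref{e:window}, under $\tilde m$ the function $y/y(0)$ is the indicator of a set $A$. Moreover $A_k=A\cap(-L_k,L_k)$ has the law of $C_k-x$, with $x$ uniform in $C_k$. Distinct $k$--clusters inside a cluster of higher level are more than $2L_k$ apart. So $A_k$ is the $k$--cluster containing the origin, and moving the origin to a uniform point of $A_k$ preserves the law of $A$.

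Let $B$ be an invariant set. Choose an event $B'$ depending only on some $A_j$, with $\tilde m(B\triangle B')<\epsilon$. The fraction of $x\in A_k$ with $A-x\in B'$ is then within $\epsilon$ of $\ind_B$ in $L^1(\tilde m)$. It is also an average over $N_k/N_j$ independent copies of $C_j$, so it tends to a constant in $L^1$. As $\epsilon$ is arbitrary, $\tilde m(B)\in\{0,1\}$. Finally, $m_d(B)=\tilde m(B)$ by Lemma \ref{l:m} applied to $m_d|_B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:AP}]
Replace $\rho$ by $r\in(0,\rho]$, and let $p_r$ be the law of the sequence on $[0,N)$. Let $w_{t,n}$ be the restriction to this window of the indicator of the progression with parameters $t,n$. Only finitely many non--zero $w_{t,n}$ occur, and
\[
\partial_rp_r(x)=\sum_{t,n}\frac{g(n)}M\big(p_r(x-w_{t,n})-p_r(x)\big).
\]
Writing $D$ for relative entropy, we obtain
\begin{equation}\label{e:dH}
\partial_rH(p_r)=\sum_{t,n}\frac{g(n)}M\,D\big(p_r*\delta_{w_{t,n}}\,\big\|\,p_r\big).
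\end{equation}
Termwise differentiation is legitimate. The support of $p_r$ does not depend on $r>0$. On it, $|\log p_r(x)|$ and $|\partial_r\log p_r(x)|$ grow at most polynomially, while $p_r$ has exponential tails, all locally uniformly in $r$.

In \eqref{e:dH}, keep only the progressions contained in the window, and project each term onto the $M$ sites of its progression. This can only decrease the sum. Let $D_{n,r}$ be the resulting relative entropy for a progression of step $n$. Integrating in $r$ and letting $N\to\infty$ gives
\[
h(\xi^g)\ge\frac1M\int_0^\rho\sum_ng(n)D_{n,r}\,dr .
\]
The expected number of progressions through two given sites is at most $rM\max g$. So the law on any $M$ distinct sites tends to $\Poi(r)^{\otimes M}$ in total variation, uniformly in the sites. By lower semicontinuity of relative entropy,
\[
\liminf_{\max g\to0}\ \inf_nD_{n,r}\ge M\,D\big(\Poi(r)*\delta_1\,\big\|\,\Poi(r)\big)=M\,\partial_rH(\Poi(r)),
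\]
where the equality is \eqref{e:dH} for one site. Fatou's lemma gives $\liminf h(\xi^g)\ge H(\Poi(\rho))$.

The marginal law of $\xi^g$ is $\Poi(\rho)$. Hence the conditional law of a term, given any finite past, has mean relative entropy at most $H(\Poi(\rho))-h(\xi^g)$ with respect to $\Poi(\rho)$. This bound tends to zero. Coupling the terms one after another and using Pinsker's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:extr}]
Write $Z$ as a factor of an i.i.d.\ sequence $Y$ over a finite alphabet, and realize $Y$ on the same space as $(Z_{[0,n)},\cR_n)$. Given $\epsilon>0$, approximate the factor map by a block code of radius $l$, with error probability at most $\epsilon$ at each site.

Marton's inequality \cite{Mar} states that a law $p$ and a product law $q$ on $N$ coordinates have a coupling with at most $(ND(p\|q)/2)^{1/2}$ expected disagreements. Apply it to the law of $Y_{[-l,n+l)}$ given $\cR_n$. The mean relative entropy is a mutual information, and so is at most $H(\cR_n)$. We obtain a copy $Y'$, independent of $\cR_n$, with at most $((n+2l)H(\cR_n)/2)^{1/2}=o(n)$ expected disagreements. Extend $Y'$ by fresh independent symbols, and let $Z'$ be its factor. The expected number of disagreements between $Z$ and $Z'$ on $[0,n)$ is at most $2\epsilon n+(2l+1)\,o(n)$. As $\epsilon$ is arbitrary, the lemma follows.
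\end{proof}

\end{document}
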